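\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Act}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
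\newcommand{\df}{\coloneqq}
\newcommand{\sgr}{\sigma^{\mathsf T}\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A variational formula for the risk-sensitive reward on $\Rd$\\
without ellipticity or near-monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain a variational formula for the optimal upper growth rate of the risk-sensitive
reward of a controlled diffusion on $\Rd$. The diffusion matrix may be degenerate and
controlled, the running reward is bounded above, and neither stability nor
near-monotonicity is assumed. For near-monotone rewards we recover the formula of
Arapostathis, Biswas, Borkar and Suresh Kumar, free of its entropy constraint and of its
ellipticity and growth hypotheses. For non-degenerate diffusions we show that the supremum
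over ergodic occupation measures equals the generalized principal eigenvalue for every
reward, and we determine when it equals the upper value. The only global hypothesis on
the dynamics is a one-sided bound on a sequence of cut-off functions. For uncontrolled
non-degenerate diffusions we prove that this hypothesis is also necessary.
\end{abstract}

\noindent\textbf{Key words.} risk-sensitive criterion, Donsker--Varadhan formula,
principal eigenvalue, degenerate diffusion, occupation measure

\noindent\textbf{AMS subject classifications.} 93E20, 60J60, 35P30, 60F10

\section{Introduction}

The subject of this paper is the largest exponential growth rate that a controller can
achieve for a Feynman--Kac functional of a diffusion in $\Rd$. Without control, and on a
compact state space, this rate is a principal eigenvalue, and Donsker and Varadhan
\cite{DV-a} expressed it as a supremum over probability measures. Anantharam and Borkar
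\cite{AnBo} found a controlled analogue in discrete time. For diffusions on the whole
space the corresponding result is due to Arapostathis, Biswas, Borkar and Suresh Kumar
\cite{ABBK}. They treat non-degenerate diffusions with controlled drift, coefficients of
affine growth, and a near-monotone reward of polynomial growth. In their general formula
the measures are required to integrate an entropy rate built from the unknown principal
eigenfunction. They remove this constraint, and exchange the supremum and the infimum over
compactly supported test functions, under additional hypotheses on the coefficients or on
the eigenfunction.

Several other works bear on the problem. For non-degenerate drift control, a sup--inf
formula for the generalized principal eigenvalue is derived in \cite{AB} from Sion's
theorem. The test functions there range over all positive $\Cc^2$ functions, so the
difficulty caused by compact supports does not arise. Ferr\'e and Stoltz \cite{FS} prove an
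uncontrolled formula under Lyapunov conditions, and \cite{ABP} works with a near-monotone
hypothesis relative to the optimal value, for uniformly elliptic dynamics. Berestycki and
Rossi \cite{BeRo} showed that there are several distinct principal eigenvalues on unbounded
domains, and Biswas and Roychowdhury \cite{BiRo} extended their theory to convex elliptic
operators. For linear semigroups, Maillard and Tough \cite{MT} identified one of these
eigenvalues with the upper growth rate, and showed that upper and lower rates may differ.

Our aim is a formula for the value which needs no structural hypothesis on the reward and
no ellipticity. An eigenfunction need not exist in this generality, so we argue by convex
duality, in the tradition of \cite{FV,Sto}; see \cite{BG} for linear programs describing
non-ergodic deterministic problems. The main new ingredient is Lemma~\ref{L3.1}. It allows
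integration by parts against an occupation measure with an error that depends only on the
supremum norm of the test function. It takes the place of the gradient and growth estimates
in \cite[Section~4]{ABBK}.

\subsection{An overview of the main results}\label{S1.1}

We consider the equation
\begin{equation}\label{E-sde}
\D X_t = b(X_t,\xi_t)\,\D t+\sigma(X_t,\xi_t)\,\D W_t
\end{equation}
in $\Rd$, where $W$ is an $m$-dimensional Wiener process and $\xi$ takes values in a compact
metrizable space $\Act$. The coefficients and the running reward $c$ are locally Lipschitz
(Assumption~\ref{A2.1}). With $\zeta$ the explosion time, let
\[
J^x_\xi\df\liminf_{T\to\infty}\frac1T\log
\Exp^x_\xi\Bigl[\E^{\int_0^T c(X_t,\xi_t)\,\D t}\,\Ind_{\{T<\zeta\}}\Bigr],\qquad
J^x_*\df\sup_\xi J^x_\xi,\qquad J_*\df\sup_{x\in\Rd}J^x_* .
\]
The \emph{upper values} $\bar J^x_\xi$, $\bar J^x_*$, $\bar J_*$ are defined in the same way
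with $\limsup$. Put $a\df\sigma\sigma^{\mathsf T}$ and
\[
\Lg f\df\tfrac12\operatorname{trace}(a\nabla^2f)+\langle b,\nabla f\rangle,\qquad
\Gamma(f)\df\abs{\sgr f}^2,\qquad \cQ f\df\Lg f+\tfrac12\Gamma(f)+c .
\]
These are functions of $(x,\xi)$. The Bellman operator is $\cG f\df\max_{\xi}(\Lg f+cf)$,
so that $\max_\xi\cQ g=\E^{-g}\cG\E^g$. On $\cZ\df\Rd\times\Act\times\RR^m$, with variable
$z=(x,\xi,w)$, define
\[
\cA f\df\Lg f+\langle w,\sgr f\rangle,\qquad L\df c-\tfrac12\abs w^2,\qquad
F(g,\mu)\df\int_\cZ(\cA g+L)\,\D\mu .
\]
The variable $y$ of \cite{ABBK} is related to ours by $w=\sigma^{\mathsf T}y$.
Completing the square gives
\begin{equation}\label{E-square}
\cA g+L=\cQ g-\tfrac12\abs{w-\sgr g}^2 .
\end{equation}

The set $\cM_\cA$ of infinitesimal ergodic occupation measures consists of those
$\mu\in\cP(\cZ)$ with $\int\cA f\,\D\mu=0$ for all $f\in\Cc^2_c(\Rd)$. Let $\cP_\circ$ be the
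set of $\mu\in\cP(\cZ)$ which integrate $\abs c+\abs w^2$. For $\eps\ge0$ and $x\in\Rd$, we let
$\cM_\eps(x)$ be the set of $\mu\in\cP_\circ$ for which there is $\pi\in\cP(\Rd)$ with
\begin{equation}\label{E-Meps}
\int_\cZ\cA f\,\D\mu=\eps\Bigl(\int_\Rd f\,\D\pi-f(x)\Bigr)\qquad\forall\,f\in\Cc^2_c(\Rd).
\end{equation}
One should think of the normalized occupation measure of a process started at $x$ and
stopped at a time with mean $1/\eps$. These sets decrease as $\eps\searrow0$, as one sees by
mixing $\pi$ with $\delta_x$, and $\cM_0(x)=\cM_0\df\cM_\cA\cap\cP_\circ$. Set
\[
\Lambda_\eps(x)\df\sup_{\mu\in\cM_\eps(x)}\int L\,\D\mu,\qquad
\Lambda\df\sup_{\mu\in\cM_0}\int L\,\D\mu .
\]
We use three principal eigenvalues,
\[
\lambda_*\df\inf_{g\in\Cc^2(\Rd)}\sup\cQ g,\qquad
\lambda''\df\inf_{g\in\Cc^2(\Rd),\,g\ge0}\sup\cQ g,\qquad
\lambda_c\df\inf_{g\in\Cc^2_c(\Rd)}\sup\cQ g ,
\]
where the suprema are over $\Rd\times\Act$. Since $\cQ$ ignores additive constants,
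$\lambda_*\le\lambda''\le\lambda_c$. The reward available at infinity is measured by
\[
\nu\df\limsup_{\abs x\to\infty}\,\max_{\xi}c(x,\xi),\qquad
\nu_*\df\inf_{g\in\Cc^2(\Rd),\,g\ge0}\ \limsup_{\abs x\to\infty}\,\max_\xi\cQ g(x,\xi)\ \le\ \nu .
\]

The one global condition that we place on the dynamics is Assumption~\ref{A3.1}. It holds
under affine growth, and it holds for every non-degenerate equation that does not explode.
Under this condition, and for $c$ bounded above, Theorem~\ref{T4.1} states that
\begin{equation}\label{E-main}
\bar J_*=\sup_{x\in\Rd}\ \lim_{\eps\searrow0}\ \sup_{\mu\in\cM_\eps(x)}\int_\cZ L\,\D\mu .
\end{equation}
Theorems~\ref{T3.1} and~\ref{T4.1} also give
\begin{equation}\label{E-chain}
\Lambda\le J_*\le\bar J_*\le\lambda''=\Lambda\vee\nu_*,\qquad
\Lambda\le\lambda_*\le\lambda''\le\lambda_c=\Lambda\vee\nu .
\end{equation}
If any one of $\Lambda$, $J_*$, $\bar J_*$, $\lambda_*$ exceeds $\nu$, we obtain
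\begin{equation}\label{E-full}
J_*=\bar J_*=\lambda_*=\max_{\mu\in\cM_\cA}\int_\cZ L\,\D\mu
=\sup_{\mu\in\cP(\cZ)}\inf_{g\in\Cc^2_c(\Rd)}F(g,\mu)
=\inf_{g\in\Cc^2_c(\Rd)}\sup_{\mu\in\cP(\cZ)}F(g,\mu).
\end{equation}
The standing hypotheses of \cite{ABBK} imply $\lambda_*>\nu$, as is shown in Section~3 there.
Hence none of the additional hypotheses in \cite[Section~4]{ABBK} is needed for
\eqref{E-full}, and the formula persists when the noise is degenerate and controlled.

For non-degenerate diffusions, Theorem~\ref{T5.1} shows that $\lambda_*=\Lambda$ for
\emph{every} reward, bounded above or not. For $c$ bounded above it shows that
$\bar J^x_*=\lambda_*\vee\nu_*$ for all $x$. Thus ergodic occupation measures give the upper
value if and only if $\lambda_*\ge\nu_*$.

These results are sharp in three respects. For uncontrolled non-degenerate diffusions, the
identity $\lambda_*=\Lambda$ holds for all rewards if and only if Assumption~\ref{A3.1} holds
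(Theorem~\ref{T5.2}); we do not claim necessity in the controlled case. The lower value $J_*$
is not convex in $c$, so it admits no general formula like \eqref{E-main}
(Example~\ref{Ex1}). Lastly, $\lambda_*=\Lambda$ can fail if ellipticity and
near-monotonicity are both dropped (Example~\ref{Ex2}).

\subsection{Notation}

We write $B_r$ for the open ball of radius $r$ about the origin, $\tau_r$ for the exit time
of $X$ from $B_r$, and $\breve\tau_r$ for the hitting time of $\bar B_r$, which is infinite if
$\bar B_r$ is not reached before $\zeta=\lim_n\tau_n$. Borel probability measures on $Y$ form
the set $\cP(Y)$, which carries the weak topology. A subscript $c$ on a function space
indicates compact support, and $\norm f_\infty$ is the supremum norm. Functions of $x$ or of
$(x,\xi)$ are also regarded as functions on $\cZ$. We abbreviate
$\int_0^tc(X_s,\xi_s)\,\D s$ to $\int_0^tc$, and we set $\sup\varnothing=\log0=-\infty$.

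\section{The problem on a ball}

The following local hypothesis is in force everywhere in the paper.

\begin{assumption}\label{A2.1}
The maps $b$, $\sigma$ and $c$, from $\Rd\times\Act$ to $\Rd$, $\RR^{d\times m}$ and $\RR$
respectively, are continuous, and are locally Lipschitz in $x$ uniformly in $\xi$.
\end{assumption}

An \emph{admissible control} consists of a filtered probability space, a Wiener process $W$
relative to its filtration, and a progressively measurable $\Act$-valued process $\xi$. For
each such control and each initial point, \eqref{E-sde} has a unique strong solution on
$[0,\zeta)$.

If $g\in\Cc^2(\Rd)$ and $\cQ g\le\lambda$ on $B_n\times\Act$, then by It\^o's formula
$\exp\bigl(g(X_t)+\int_0^t(c-\lambda)\bigr)$, stopped at $\tau_n$, is a supermartingale.
Consequently,
\begin{equation}\label{E-Ito}
\Exp^x_\xi\bigl[\E^{\int_0^Tc}\,\Ind_{\{T<\tau_n\}}\bigr]
\le\exp\Bigl(\lambda T+g(x)-\min_{\bar B_n}g\Bigr),\qquad x\in B_n .
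\end{equation}
We produce such functions $g$ by a standard variant of the minimax theorem (cf.\ \cite{Sion}).

\begin{lemma}\label{L2.1}
Let $Y$ be a Polish space, and let $\mathcal H$ be a convex set of real-valued upper
semicontinuous functions on $Y$, each bounded above. Suppose that some $H_0\in\mathcal H$ has
compact superlevel sets, and that $\varrho\df\inf_{H\in\mathcal H}\sup_YH>-\infty$. Then there
is $\mu\in\cP(Y)$ with $\int H\,\D\mu\ge\varrho$ for all $H\in\mathcal H$.
\end{lemma}

\begin{proof}
The sets $\{\mu\colon\int H\,\D\mu\ge\beta\}$, for $H\in\mathcal H$ and $\beta<\varrho$, are closed.
Those with $H=H_0$ are tight, hence compact. It is therefore enough to check the finite
intersection property. Take $H_1,\dots,H_k\in\mathcal H$ and $\beta<\varrho$. If the convex hull
of the range of $(H_1,\dots,H_k)$ missed $(\beta,\infty)^k$, separation in $\RR^k$ would give a
probability vector $(t_i)$ with $\sum t_iH_i\le\beta$ on $Y$, contrary to the definition of
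$\varrho$. So some finitely supported $\mu$ satisfies $\int H_i\,\D\mu>\beta$ for all $i$.
\end{proof}

\begin{lemma}\label{L2.2}
Let $x\in B_n$, $\eps\ge0$, and let $\lambda>\Lambda_\eps(x)$ be real. Then some
$g\in\Cc^2_c(\Rd)$ satisfies
\begin{equation}\label{E-local}
\max_{\bar B_n\times\Act}\cQ g+\eps\Bigl(g(x)-\min_{\bar B_n}g\Bigr)<\lambda .
\end{equation}
Moreover, for all $x\in\Rd$, $T>0$, and every admissible control,
\begin{equation}\label{E-finite}
\frac1T\log\Exp^x_\xi\bigl[\E^{\int_0^Tc}\,\Ind_{\{T<\zeta\}}\bigr]\le\Lambda_{1/T}(x).
\end{equation}
\end{lemma}

\begin{proof}
On $Y=(\bar B_n\times\Act\times\RR^m)\times\bar B_n$ consider
\[
H_g(z,x')\df\cA g(z)+L(z)+\eps\bigl(g(x)-g(x')\bigr),\qquad g\in\Cc^2_c(\Rd).
\]
By \eqref{E-square}, $\sup_YH_g$ is the left-hand side of \eqref{E-local}. If
\eqref{E-local} fails for all $g$, Lemma~\ref{L2.1} gives a probability measure on $Y$, with
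marginals $\mu$ and $\pi$, under which every $H_g$ has integral at least $\lambda$. The choice
$g=0$ shows that $\mu\in\cP_\circ$ and $\int L\,\D\mu\ge\lambda$. Replacing $g$ by its real
multiples gives \eqref{E-Meps}. This contradicts $\lambda>\Lambda_\eps(x)$.

For \eqref{E-finite} we may assume $\Lambda_{1/T}(x)<\infty$. Take $\eps=1/T$. By
\eqref{E-Ito} and \eqref{E-local}, $\Exp^x_\xi[\E^{\int_0^Tc}\Ind_{\{T<\tau_n\}}]\le\E^{\lambda T}$.
Let $n\to\infty$ and $\lambda\searrow\Lambda_{1/T}(x)$.
\end{proof}

\section{Ergodic occupation measures on $\Rd$}

Compactly supported test functions cannot detect mass that escapes to infinity and comes
back. The next hypothesis forbids either the escape ($s=-1$) or the return ($s=1$).

\begin{assumption}\label{A3.1}
There are functions $\chi_n\in\Cc^2_c(\Rd)$, a constant $C_0$, and a sign $s\in\{-1,1\}$, such
that $\chi_n\to1$ in $\Cc^2(\bar B_R)$ for every $R$, and
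\[
\abs{\chi_n}\le C_0,\qquad s\,\Lg\chi_n\le C_0\quad\text{on }\Rd\times\Act,\quad\text{for all }n .
\]
\end{assumption}

\begin{remark}\label{R3.1}
Let $\psi(t)\df((1-t)^+)^3$, a convex nonincreasing $\Cc^2$ function. Suppose that
$V\in\Cc^2(\Rd)$ is positive, tends to infinity, and satisfies $\Lg V\le CV$ with $C>0$. Then
$\chi_n=\psi(V/n)$ satisfies $\Lg\chi_n\ge-3C$, so Assumption~\ref{A3.1} holds with $s=-1$.
The choice $V=1+\abs x^2$ covers the case
$\langle b,x\rangle^++\norm\sigma^2\le C(1+\abs x^2)$. If instead
$\langle b,x\rangle^-+\norm\sigma^2\le C(1+\abs x^2)$, then this $V$ satisfies $\Lg V\ge-C'V$ and
$\Gamma(V)\le C'V^2$, and the same $\chi_n$ work with $s=1$. See also Lemma~\ref{L5.2}.
\end{remark}

Cut-off criteria are a familiar tool in the study of infinitesimally invariant measures
\cite{Sta}, and so are finite energy conditions for Fokker--Planck equations \cite{CL}. What
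matters below is that the hypothesis is one-sided and involves only $\Lg$, while the
conclusion concerns $\cA$ and is uniform in the test function.

\begin{lemma}\label{L3.1}
Grant Assumption~\ref{A3.1}, and let $\mu\in\cM_\eps(x_0)$ with $\eps\ge0$. Then
\begin{equation}\label{E-cut}
\int\bigl(\Gamma(\chi_n)+\abs{\cA(\chi_n^2)}\bigr)\,\D\mu\xrightarrow[n\to\infty]{}0 .
\end{equation}
In addition, there are numbers $r_n\to0$ such that every bounded $g\in\Cc^2(\Rd)$ satisfies
\begin{equation}\label{E-key}
\int\chi_n^2\Bigl(L+\tfrac14\abs{w-\sgr g}^2\Bigr)\D\mu
\le\int\chi_n^2\,\cQ g\,\D\mu+\eps\bigl(g(x_0)-\inf g\bigr)+\bigl(1+\norm g_\infty\bigr)r_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_n\df\int\Gamma(\chi_n)\,\D\mu$ and $\alpha_n\df\int\abs{\cA\chi_n}\,\D\mu$, both finite.
By \eqref{E-Meps} and bounded convergence, the integrals of $\cA\chi_n$ and $\cA(\chi_n^2)$ tend
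to $0$. So does the integral of $(s\Lg\chi_n)^+$, again by bounded convergence. Since
$\abs u=2(su)^+-su$, we get
\[
\alpha_n\le2\int\abs w\,\Gamma(\chi_n)^{1/2}\,\D\mu+o(1).
\]
Fix $R$, and put $\delta_R^2\df\int_{\{\abs x>R\}}\abs w^2\,\D\mu$. As $\Gamma(\chi_n)\to0$ uniformly on
$\bar B_R\times\Act$, the Cauchy--Schwarz inequality gives
$\alpha_n\le2\delta_R\sqrt{\gamma_n}+o(1)$. The identity
\begin{equation}\label{E-chi2}
\cA(\chi_n^2)=2\chi_n\cA\chi_n+\Gamma(\chi_n)
\end{equation}
then yields $\gamma_n\le2C_0\alpha_n+o(1)\le4C_0\delta_R\sqrt{\gamma_n}+o(1)$. Hence
$\limsup_n\gamma_n\le16C_0^2\delta_R^2$. Letting $R\to\infty$ we find that $\gamma_n\to0$, and so
$\alpha_n\to0$. Now \eqref{E-cut} follows from \eqref{E-chi2}.

For the second assertion we use the product rule
\begin{equation}\label{E-prod}
\cA(\chi_n^2g)=\chi_n^2\,\cA g+g\,\cA(\chi_n^2)+2\chi_n\langle\sgr\chi_n,\sgr g\rangle .
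\end{equation}
With $p\df\sgr g-w$, the last term is at most
$\frac14\chi_n^2\abs p^2+4\Gamma(\chi_n)+2C_0\abs w\Gamma(\chi_n)^{1/2}$, while
$\cA g=\cQ g-L-\frac12\abs p^2$ by \eqref{E-square}. Therefore
\[
\int\cA(\chi_n^2g)\,\D\mu\le\int\chi_n^2\bigl(\cQ g-L-\tfrac14\abs p^2\bigr)\D\mu
+\norm g_\infty\int\abs{\cA(\chi_n^2)}\,\D\mu+4\gamma_n+2C_0\norm w_{L^2(\mu)}\sqrt{\gamma_n}.
\]
By \eqref{E-Meps}, the left-hand side is at least
\[
\eps\bigl(\inf g-g(x_0)\bigr)
-\eps\norm g_\infty\Bigl(\abs{\chi_n^2(x_0)-1}+\int\abs{\chi_n^2-1}\,\D\pi\Bigr).
\]
These two bounds prove \eqref{E-key}, with $r_n$ independent of $g$.
\end{proof}

The entropy constraint in \cite{ABBK} is the requirement that $\Gamma(\log\Phi)\in L^1(\mu)$,
where $\Phi$ is the principal eigenfunction. The next result shows that it holds
automatically, and for every positive supersolution.

\begin{proposition}\label{P3.1}
Grant Assumption~\ref{A3.1}. Let $\mu\in\cM_0$, and let $g\in\Cc^2(\Rd)$ satisfy
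$\lambda\df\sup\cQ g<\infty$. Then $\Gamma(g)$ and $\cA g$ belong to $L^1(\mu)$, and
$\int\cA g\,\D\mu=0$. In particular, $\Lambda\le\lambda_*$.
\end{proposition}

\begin{proof}
For $k\ge2$ define the bounded function
\[
\vartheta_k(t)\df\log\frac{\E^t+k^{-1}}{1+k^{-1}\E^t}.
\]
With $p=\E^t/(\E^t+k^{-1})$ and $q=\E^t/(\E^t+k)$, we have $\vartheta_k'=p-q$ and
$\vartheta_k''=(p-q)(1-p-q)$. Thus $0\le\vartheta_k'\nearrow1$, $\abs{\vartheta_k''}\le1$,
$\vartheta_k''\to0$ pointwise, and $\vartheta_k''+(\vartheta_k')^2\le\vartheta_k'$. It follows that
$g_k\df\vartheta_k(g)$ satisfies
\[
\cQ g_k\le\vartheta_k'(g)\,\cQ g+\bigl(1-\vartheta_k'(g)\bigr)c\le\abs\lambda+\abs c .
\]
Apply \eqref{E-key} to $g_k$ with $\eps=0$, and use Fatou's lemma first in $n$ and then in $k$.
This gives
\[
\tfrac14\int\abs{w-\sgr g}^2\,\D\mu\le\int\bigl(\abs\lambda+\abs c-L\bigr)\D\mu<\infty ,
\]
so $\Gamma(g)\in L^1(\mu)$.

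By \eqref{E-square}, $\cA g\le\lambda-L$. Hence both $\cA g$ and
\begin{equation}\label{E-Agk}
\cA g_k=\vartheta_k'(g)\,\cA g+\tfrac12\vartheta_k''(g)\,\Gamma(g)
\end{equation}
have integrable positive parts. Integrating \eqref{E-prod} for $g_k$, and using \eqref{E-cut}
and $\Gamma(g_k)\le\Gamma(g)$, we see that $\int\chi_n^2\cA g_k\,\D\mu\to0$ as $n\to\infty$. By
Fatou's lemma $\cA g_k\in L^1(\mu)$, and by dominated convergence its integral is $0$. Now
integrate \eqref{E-Agk} and let $k\to\infty$. The last term contributes $0$ by dominated
convergence. Monotone convergence, applied to $(\cA g)^\pm$, shows that $\cA g$ is integrable
with integral $0$. Finally, $\int L\,\D\mu=\int(\cA g+L)\,\D\mu\le\lambda$.
\end{proof}

\begin{theorem}\label{T3.1}
Suppose that $c$ is bounded above.
\begin{enumerate}
\item[\textup{(a)}] Under Assumption~\ref{A2.1} alone,
\[
\sup_{\mu\in\cP(\cZ)}\inf_{g\in\Cc^2_c(\Rd)}F(g,\mu)=\sup_{\mu\in\cM_\cA}\int L\,\D\mu=\Lambda,\qquad
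\inf_{g\in\Cc^2_c(\Rd)}\sup_{\mu\in\cP(\cZ)}F(g,\mu)=\lambda_c=\Lambda\vee\nu .
\]
\item[\textup{(b)}] Under Assumption~\ref{A3.1}, $\Lambda\le\lambda_*\le\lambda''=\Lambda\vee\nu_*$. If
$\Lambda>\nu_*$, then the supremum defining $\Lambda$ is attained.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\mu\notin\cP_\circ$, then $F(0,\mu)=\int L\,\D\mu=-\infty$. If $\mu\in\cP_\circ\setminus\cM_\cA$, then
$\inf_gF(g,\mu)=-\infty$ by scaling $g$. This proves the first two equalities in (a). The third
follows from \eqref{E-square}.

We treat the remaining assertions together. Let $h\in\Cc^2(\Rd)$ satisfy $\sup\cQ h<\infty$;
for part (a) we take $h=0$. Let $\theta\in(0,1)$, and let $\beta$ be a real number with
\begin{equation}\label{E-beta}
\beta\ge\limsup_{\abs x\to\infty}\,\max_\xi\bigl[(1-\theta)\cQ h+\theta c\bigr].
\end{equation}
Let $Y=(\Rd\cup\{\infty\})\times\Act\times\RR^m$, using the one-point compactification. For
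$g\in\Cc^2_c(\Rd)$ put
\[
H_g\df\cA\bigl(g+(1-\theta)h\bigr)+L\quad\text{on }\cZ,\qquad
H_g\df\beta-\tfrac\theta2\abs w^2\quad\text{on }Y\setminus\cZ .
\]
By \eqref{E-square},
\begin{equation}\label{E-H0}
H_0\le(1-\theta)\cQ h+\theta L\quad\text{on }\cZ .
\end{equation}
Hence each $H_g$ is upper semicontinuous and bounded above on $Y$, and $H_0$ has compact
superlevel sets. Also $\varrho\df\inf_g\sup_YH_g\ge\beta$. Write the measure provided by
Lemma~\ref{L2.1} as $t\mu+(1-t)\mu'$, with $\mu\in\cP(\cZ)$ and $\mu'\in\cP(Y\setminus\cZ)$.

If $t>0$, then $\mu\in\cP_\circ$ by \eqref{E-H0}, and scaling $g$ shows that $\mu\in\cM_0$. Every
measure in $\cM_0$ annihilates $\cA h$. This is trivial when $h=0$, and is
Proposition~\ref{P3.1} otherwise. It follows that
\begin{equation}\label{E-sandwich}
\Lambda\le\inf_{g\in\Cc^2_c(\Rd)}\sup\cQ\bigl(g+(1-\theta)h\bigr)\le\varrho
\le t\int L\,\D\mu+(1-t)\beta\le\Lambda\vee\beta ,
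\end{equation}
where the integral term is omitted if $t=0$.

Taking $h=0$ and $\beta\searrow\nu$ gives $\Lambda\le\lambda_c\le\Lambda\vee\nu$. Since $\cQ g=c$ off the
support of $g$, we also have $\lambda_c\ge\nu$. This proves (a).

For (b), let $\beta>\nu_*$. Choose $h\ge0$ with $\limsup_{\abs x\to\infty}\max_\xi\cQ h<\beta$, and then
$\theta$ so small that \eqref{E-beta} holds. The functions $g+(1-\theta)h$ are bounded below, so
\eqref{E-sandwich} gives $\lambda''\le\Lambda\vee\beta$. Thus $\lambda''\le\Lambda\vee\nu_*$. Conversely,
$\lambda''\ge\nu_*$ by definition, and $\lambda''\ge\lambda_*\ge\Lambda$ by Proposition~\ref{P3.1}. If
$\Lambda>\nu_*$, take $\beta<\Lambda$. Then \eqref{E-sandwich} forces $t=1$ and $\int L\,\D\mu=\Lambda$.
\end{proof}

\section{The variational formula for the risk-sensitive value}\label{S4}

We now pass from occupation measures to controls. The main result is the following.

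\begin{theorem}\label{T4.1}
Grant Assumption~\ref{A3.1}, and suppose that $c$ is bounded above.
\begin{enumerate}
\item[\textup{(a)}] For every $x\in\Rd$ we have
$\bar J^x_*\le\lim_{\eps\searrow0}\Lambda_\eps(x)\le\bar J_*$. Hence \eqref{E-main} holds.
\item[\textup{(b)}] $\Lambda\le J_*\le\bar J_*\le\lambda''$. Hence \eqref{E-chain} holds.
\item[\textup{(c)}] If one of $\Lambda$, $J_*$, $\bar J_*$, $\lambda_*$ exceeds $\nu_*$, then
$J_*=\bar J_*=\lambda_*=\max_{\mu\in\cM_\cA}\int L\,\D\mu$. If one of them exceeds $\nu$, then
\eqref{E-full} holds.
\end{enumerate}
\end{theorem}

Adding a constant to $c$ shifts all these quantities by that constant. We therefore assume
that $c\le0$ in the three lemmas below and in the proof of the theorem. Let $\cB$ be the class
of bounded, nonnegative, lower semicontinuous functions on $\Rd$, and define
\[
S_tf(x)\df\sup_\xi\Exp^x_\xi\bigl[\E^{\int_0^tc}f(X_t)\,\Ind_{\{t<\zeta\}}\bigr],\qquad f\in\cB .
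\]
The operator $S_t$ is monotone, positively homogeneous and countably subadditive, and $S_t1$
is nonincreasing in $t$.

\begin{lemma}\label{L4.1}
For $f\in\cB$ we have $S_tf\in\cB$ and $S_rS_tf\le S_{r+t}f$. Moreover, with $k$ running over the
integers,
\begin{equation}\label{E-mix}
J^x_*=\liminf_{k\to\infty}\frac1k\log S_k1(x),\qquad
\bar J^x_*=\limsup_{k\to\infty}\frac1k\log S_k1(x).
\end{equation}
\end{lemma}

\begin{proof}
Fix a control, and let $x_j\to x$. By the usual Lipschitz estimate and localization, there is a
subsequence along which the solutions from $x_j$ converge to the solution from $x$, uniformly on
$[0,t]$, almost surely on the event that the latter has not exploded by time $t$. By Fatou's
lemma the expectation in the definition of $S_tf$ is lower semicontinuous in $x$. Hence
$S_tf\in\cB$.

By the Lindel\"of property, the supremum defining $S_tf$ can be restricted to a sequence of
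controls $\xi^j$, the same for all initial points. Given $\delta>0$, let $j(y)$ be the first index
that is $\delta$-optimal at $y$. This is a Borel function. Follow an arbitrary control up to time
$r$, and then an independent copy of $\xi^{j(X_r)}$ with its Wiener process. The result is
admissible on the product space, so $S_{r+t}f\ge S_rS_tf-\delta$.

In \eqref{E-mix} the inequalities `$\le$' are clear. For the converse, choose for each $k$ a
control which achieves at least $\frac12S_k1(x)$ at horizon $k$. At time $0$, select the $k$th
control with probability $1/(k(k+1))$, independently of everything else. As $c\le0$, the
resulting control satisfies
\[
\Exp^x_\xi\bigl[\E^{\int_0^Tc}\Ind_{\{T<\zeta\}}\bigr]\ge\frac{S_k1(x)}{2k(k+1)}\qquad\text{for }k-1<T\le k .
\]
This proves \eqref{E-mix}.
\end{proof}

The function $S_tf$ need not be smooth. We replace it by a smooth supersolution, using
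Krylov's method of shaking the coefficients \cite{Kry}.

\begin{lemma}\label{L4.2}
Let $f\in\cB$ be Lipschitz, and let $R,\delta>0$. There is a smooth function $u$ on
$[0,1]\times\Rd$, with $0\le u\le\norm f_\infty$, such that for $t\in[0,1]$,
\[
\partial_tu\ge\cG u,\qquad u(0,\cdot)\ge f-\delta,\qquad u(t,\cdot)\le S_tf+\delta\qquad\text{in }B_R .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $\bar B_{R+2}$. Consider the bounded Lipschitz data
\[
\hat b(x,\xi)=b(\Pi x,\xi),\quad\hat\sigma(x,\xi)=\sigma(\Pi x,\xi),\quad
\hat c(x,\xi)=c(\Pi x,\xi)-N\min\bigl(1,(\abs x-R)^+\bigr),
\]
and let $\hat S_t$ be the associated operator. The new data agree with the old in $B_R$, the two
processes agree up to $\tau_{R+2}$, and $\hat c\le c$ on $\bar B_{R+2}$. A path that starts in $B_R$
and leaves $B_{R+2}$ by time $t\le1$ either spends time at least $r$ outside $B_{R+1}$ before $t$,
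or moves a unit distance during a subinterval of $[0,1]$ of length at most $r$. Since $\hat b$ and
$\hat\sigma$ are bounded, the second event has probability at most $\omega(r)$, where $\omega(r)\to0$
as $r\to0$, uniformly in the control, the initial point, and $N$. Hence
$\hat S_tf\le S_tf+\norm f_\infty(\E^{-Nr}+\omega(r))$ in $B_R$. Choose $r$, and then $N$, so that the
last term is at most $\delta/2$.

For $\rho\in(0,1)$, let $v(t,x)$ be defined like $\hat S_tf(x)$, but with controls
$(\xi,e)\in\Act\times\bar B_\rho$ and data $(\hat b,\hat\sigma,\hat c)(x+e,\xi)$. Standard moment estimates
and Gronwall's inequality, applied to each control, show that for $t\le2$ the function $v$ is
Lipschitz in $x$, $\frac12$-H\"older in $t$, and within $C\rho$ of $\hat S_tf$. The constants do not
depend on $\rho$. Apply the inequality $S_rS_t\le S_{r+t}$ to this enlarged problem, starting from
$x-e$ and using a constant control $(\xi,e)$ on $[0,r]$. We obtain
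\begin{equation}\label{E-shake}
v(t+r,x-e)\ge\Exp\Bigl[\E^{\int_0^r\hat c(\hat X_s,\xi)\,\D s}\,v(t,\hat X_r-e)\Bigr],\qquad\abs e\le\rho ,
\end{equation}
where $\hat X$ starts at $x$ and has coefficients $\hat b(\cdot,\xi)$, $\hat\sigma(\cdot,\xi)$. In particular,
$\hat X$ does not depend on $e$.

Let $\phi$ be a smooth probability density with compact support in $(0,\rho)\times B_\rho$, and set
$u(t,x)\df\iint v(t+t',x-e)\,\phi(t',e)\,\D t'\,\D e$. This function is smooth, has bounded
derivatives, and inherits \eqref{E-shake} with $e=0$. Letting $r\searrow0$ gives
$\partial_tu\ge\Lg u+cu$ in $B_R$ for every $\xi$. Finally,
$\abs{u-\hat S_tf}\le C'\sqrt\rho\le\delta/2$ for small $\rho$.
\end{proof}

For $\eps=0$, the next lemma is a controlled form of an inequality of Donsker and Varadhan
\cite{DV-b}.

\begin{lemma}\label{L4.3}
Grant Assumption~\ref{A3.1}. For $\eps\ge0$, $\mu\in\cM_\eps(x_0)$, $f\in\cB$ and $\kappa>0$,
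\begin{equation}\label{E-DV}
\int L\,\D\mu\le\int\log\frac{S_1f+\kappa}{f+\kappa}\,\D\mu
+\eps\log\Bigl(1+\frac1\kappa\sup_{t\le1}S_tf(x_0)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $f$ is Lipschitz. Fix $n$, let $B_R$ contain $x_0$ and the support of $\chi_n$,
and take $u$ from Lemma~\ref{L4.2} with $\delta<\kappa$. The functions $g_t\df\log(u(t,\cdot)+\kappa)$
satisfy $g_t\ge\log\kappa$ and $\norm{g_t}_\infty\le M$, where $M$ depends only on $\kappa$ and
$\norm f_\infty$. Since $c\le0$, we have $\cQ g_t\le\partial_tg_t$ on $B_R\times\Act$. Apply \eqref{E-key}
to $g_t$ and integrate over $t\in[0,1]$, to get
\[
\int\chi_n^2L\,\D\mu\le\int\chi_n^2\log\frac{S_1f+\kappa+\delta}{f+\kappa-\delta}\,\D\mu
+\eps\log\Bigl(1+\frac\delta\kappa+\frac1\kappa\sup_{t\le1}S_tf(x_0)\Bigr)+(1+M)r_n .
\]
Letting $\delta\searrow0$, and then $n\to\infty$, gives \eqref{E-DV}. A general $f\in\cB$ is the
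increasing limit of Lipschitz functions $f_j\in\cB$. Apply \eqref{E-DV} to $f_j$, bound $S_tf_j$ by
$S_tf$, and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
The first inequality in (a) follows from \eqref{E-finite}. For the second, let $\lambda>\bar J_*$ be
real, and define
\[
U\df\sum_{k\ge0}\E^{-\lambda k}S_k1 .
\]
This function is lower semicontinuous, satisfies $U\ge1$, and is finite everywhere by
\eqref{E-mix}. Let $f=U\wedge M$ with $M\ge1$. By subadditivity and Lemma~\ref{L4.1},
$S_tf\le\sum_k\E^{-\lambda k}S_{k+t}1$. Therefore
\[
S_tf\le U\quad\text{for all }t,\qquad S_1f\le\min(\E^\lambda U,M).
\]
The ratio in \eqref{E-DV} is thus at most $\E^\lambda+\kappa$ on $\{U\le M\}$, and at most $1$
elsewhere. Letting $M\to\infty$ for each $\mu\in\cM_\eps(x)$, we obtain
\[
\Lambda_\eps(x)\le\log(\E^\lambda+\kappa)+\eps\log\bigl(1+\kappa^{-1}U(x)\bigr).
\]
Now let $\eps\searrow0$, $\kappa\searrow0$, and $\lambda\searrow\bar J_*$, in this order. This proves (a).

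We turn to (b). The bound $\bar J_*\le\lambda''$ follows from \eqref{E-Ito} with $g\ge0$ and
$n\to\infty$. To show that $\Lambda\le J_*$, we must find one initial point that is good for all
horizons. We adapt Garsia's proof of the maximal ergodic theorem \cite{Gar}. Let $\mu\in\cM_0$ and
$\delta>0$, and put $\lambda\df\int L\,\D\mu-\delta$ and $\cT\df\E^{-\lambda}S_1$. Letting $\kappa\searrow0$ in
\eqref{E-DV} gives
\begin{equation}\label{E-DV0}
\int\log\cT f\,\D\mu\ge\delta+\int\log f\,\D\mu,\qquad f\in\cB .
\end{equation}
Define $f_0\df1$ and $f_{k+1}\df\min(1,\cT f_k)$. By induction, using Lemma~\ref{L4.1} and
\eqref{E-DV0}, we have
\[
f_k\in\cB,\qquad f_{k+1}\le f_k,\qquad\log f_k\in L^1(\mu),\qquad
\cT f_k\le\E^{-\lambda(k+1)}S_{k+1}1 .
\]
Since $(\log\cT f_k)^+=\log\cT f_k-\log f_{k+1}\ge\log\cT f_k-\log f_k$ almost everywhere,
\eqref{E-DV0} shows that $\int(\log\cT f_k)^+\,\D\mu\ge\delta$. These integrands are bounded and
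decrease with $k$, so their limit is positive at some point $x$. At that point,
$S_k1(x)\ge\E^{\lambda k}$ for every $k$. Hence $J^x_*\ge\lambda$ by \eqref{E-mix}, and (b) follows.

In the first case of (c), \eqref{E-chain} gives $\Lambda\vee\nu_*>\nu_*$. Hence
$\lambda''=\Lambda>\nu_*$, and the maximum is attained by Theorem~\ref{T3.1}\,(b). In the second case we
have in addition $\lambda_c=\Lambda$, and Theorem~\ref{T3.1}\,(a) completes the proof.
\end{proof}

\begin{remark}
Part (c) covers stability hypotheses as well as near-monotone ones. If $V\ge1$ is of class
$\Cc^2$ and $\Lg V\le-\gamma V$ outside a compact set, then the choice $g=\log V$ gives
$\nu_*\le\nu-\gamma$.
\end{remark}

\section{The non-degenerate problem}

In this section $a(x,\xi)$ is positive definite for all $(x,\xi)$. It may still depend on the
control. We use the following results on Bellman equations.

\begin{enumerate}
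\item[(E1)] For each $n$ there are $\lambda_n\in\RR$ and $\Psi_n\in\Cc^2(B_n)\cap\Cc(\bar B_n)$ with
$\cG\Psi_n=\lambda_n\Psi_n$ and $\Psi_n>0$ in $B_n$, $\Psi_n=0$ on $\partial B_n$, and $\Psi_n(0)=1$.
For $\lambda>\lambda_n$ and $\theta\in\RR$, the equation $\cG u-\lambda u=\theta$ has a solution in
$\Cc^2(B_n)\cap\Cc(\bar B_n)$ which vanishes on $\partial B_n$, and $u\ge0$ if $\theta\le0$.

\item[(E2)] Let $u_n\ge0$ solve $\cG u_n-\beta_nu_n=\theta$ in $B_n$, where $\beta_n\to\beta\in\RR$, and
let $u_n(x)$ be bounded in $n$ for some $x$. Then a subsequence converges locally in $\Cc^2$ to a
solution $u$ of $\cG u-\beta u=\theta$ on $\Rd$. If $\theta=0$, then either $u>0$ or $u\equiv0$.
\end{enumerate}

Existence is in \cite[Theorems~1.1, 1.5 and~1.8]{QS}. The Harnack inequality and the $W^{2,p}$
estimates are in \cite[Section~3]{QS}, and the interior $\Cc^{2,\alpha}$ estimates are in
\cite{Saf}. We also need an elementary substitute for a maximizing selector.

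\begin{enumerate}
\item[(E3)] Let $G$ be a ball or $\Rd$, let $x\in G$ and $u\in\Cc^2(G)$, and let
$\delta\colon G\to(0,\infty)$ be continuous. There is an admissible control under which the process
started at $x$ satisfies $(\Lg u+cu)(X_t,\xi_t)\ge(\cG u-\delta)(X_t)$ until it leaves $G$ or explodes.
\end{enumerate}

Indeed, choose measurably a maximizing action at the current point, keep it until the deficit
reaches $\delta(X_t)$, and repeat. On a compact subset of $G$, uniform continuity forces the path to
move a fixed distance between switches, so the switching times cannot accumulate there.

\subsection{The principal eigenvalue and the upper value}

The convergence in the next lemma is known \cite[Lemma~3.1]{BiRo}. It shows that $\lambda_*$ is
the generalized principal eigenvalue used in \cite{ABBK,BiRo}. The bound $\lambda_*\le\Lambda$ is
obtained by the minimax argument of \cite{AB}. Assumption~\ref{A3.1} is not needed here.

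\begin{lemma}\label{L5.1}
We have $\lambda_n\nearrow\lambda_*\le\Lambda$. If $\lambda_*<\infty$, then a subsequence of $\Psi_n$ converges
locally in $\Cc^2$ to a positive solution of $\cG\Phi=\lambda_*\Phi$.
\end{lemma}

\begin{proof}
Suppose that $f\in\Cc^2(\bar B_n)$ is positive and $\cG f\le\lambda f$ in $B_n$. The ratio $\Psi_n/f$ has a
positive maximum $t$ at an interior point. There,
$\lambda_n\Psi_n=\cG\Psi_n\le t\,\cG f\le\lambda\Psi_n$, so $\lambda_n\le\lambda$. This gives
$\lambda_n\le\lambda_{n+1}$ and $\lambda_n\le\lambda_*$. Combined with Lemma~\ref{L2.2} for $\eps=0$, it gives
$\lambda_n\le\Lambda$. If $\lim_n\lambda_n$ is finite, (E2) provides a positive eigenfunction on $\Rd$ with
this eigenvalue, whence $\lambda_*\le\lim_n\lambda_n$.
\end{proof}

\begin{theorem}\label{T5.1}
Suppose that $a$ is positive definite, and grant Assumption~\ref{A3.1}.
\begin{enumerate}
\item[\textup{(a)}] For every reward $c$ we have $\lambda_*=\Lambda\in(-\infty,\infty]$. If this number is
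finite, and $\Phi=\E^\varphi\in\Cc^2(\Rd)$ solves $\cG\Phi=\lambda_*\Phi$, then
\begin{equation}\label{E-gap}
\lambda_*-\int L\,\D\mu=\frac12\int\abs{w-\sgr\varphi}^2\,\D\mu+\int(\lambda_*-\cQ\varphi)\,\D\mu
\qquad\forall\,\mu\in\cM_0 .
\end{equation}
Thus $\mu\in\cM_0$ is a maximizer if and only if, $\mu$-a.e., $w=\sgr\varphi$ and $\xi$ attains the
maximum in $\cG\Phi(x)$.
\item[\textup{(b)}] If $c$ is bounded above, then for every $x\in\Rd$,
\[
\lambda_*\le J^x_*\le\bar J^x_*=\lim_{\eps\searrow0}\Lambda_\eps(x)=\lambda''=\lambda_*\vee\nu_* .
\]
In particular, $\bar J_*=\Lambda$ if and only if $\lambda_*\ge\nu_*$, and $\lambda_c=\Lambda$ if and only if
$\lambda_*\ge\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{L5.1} and Proposition~\ref{P3.1} give $\lambda_*=\Lambda$. To obtain \eqref{E-gap}, integrate
\eqref{E-square} with $g=\varphi$ and use Proposition~\ref{P3.1} again. Both integrands on the right
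of \eqref{E-gap} are nonnegative, which gives the description of the maximizers.

In (b) we may assume $c\le0$. Let $x\in B_n$ and $\kappa>0$, and apply (E3) with $u=\Psi_n$ and
$\delta=\kappa\Psi_n$. It\^o's formula gives
\[
\Psi_n(x)\le\norm{\Psi_n}_\infty\,\E^{(\kappa-\lambda_n)T}\,
\Exp^x_\xi\bigl[\E^{\int_0^Tc}\Ind_{\{T<\tau_n\}}\bigr].
\]
So $J^x_*\ge\lambda_n-\kappa$, and therefore $J^x_*\ge\lambda_*$.

Next let $\lambda>\bar J^x_*$. Then $\lambda>\lambda_n$, so (E1) provides $u_n\ge0$ with
$\cG u_n-\lambda u_n=-1$ in $B_n$ and zero boundary values. By (E3) with $\delta=1$ and It\^o's formula,
\[
u_n(x)\le2\int_0^T\E^{-\lambda t}S_t1(x)\,\D t+\norm{u_n}_\infty\,\E^{-\lambda T}S_T1(x).
\]
By \eqref{E-mix}, $\E^{-\lambda t}S_t1(x)$ decays exponentially. Letting $T\to\infty$, we see that $u_n(x)$
is bounded in $n$. By (E2) there is $u\ge0$ with $\cG u=\lambda u-1$ on $\Rd$. If $\kappa>0$ and
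$\kappa\abs\lambda\le1$, then $\cG(u+\kappa)\le\cG u\le\lambda(u+\kappa)$. Hence $\lambda''\le\lambda$, and so
$\lambda''\le\bar J^x_*$. The rest follows from Theorems~\ref{T3.1} and~\ref{T4.1}.
\end{proof}

\begin{remark}
For linear operators, the equality $\bar J^x_*=\lambda''$ corresponds to the result of Maillard and
Tough \cite{MT}, and the function $U$ in Section~\ref{S4} is a nonlinear version of their
supersolution. The equality $\lambda''=\lambda_*\vee\nu_*$ is closely related to the sufficient condition
for $\lambda''=\lambda_*$ in \cite[Theorem~2.3\,(iv)]{BiRo}.
\end{remark}

\subsection{Necessity of the cut-off hypothesis}

Recall the function $\psi(t)=((1-t)^+)^3$ from Remark~\ref{R3.1}.

\begin{lemma}\label{L5.2}
If $a$ is positive definite and $\zeta=\infty$ a.s.\ under every admissible control, then
Assumption~\ref{A3.1} holds with $s=-1$.
\end{lemma}

\begin{proof}
The statement does not involve the reward, so take $c=0$. Then $\lambda_n\le0$. Adding $1$ to the
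solution in (E1) with $\lambda=\theta=1$, we obtain $u_n$ with $\cG u_n=u_n$ in $B_n$ and $u_n=1$ on
$\partial B_n$. The maximum principle gives $0\le u_n\le1$. By (E2), a subsequence converges locally in
$\Cc^2$ to a solution of $\cG u=u$ with $0\le u\le1$.

If $u>0$, then (E3) gives a control along which $\Lg u\ge u/2$. As there is no explosion, this
implies $u(0)\le\E^{-T/2}$ for all $T$, which is absurd. Hence $u\equiv0$. Along the subsequence, set
$\chi_n\df\psi(2u_n)$ in $B_n$, and $\chi_n\df0$ elsewhere. These functions belong to $\Cc^2_c(\Rd)$, tend to
$1$ locally in $\Cc^2$, and satisfy $\Lg\chi_n\ge2u_n\psi'(2u_n)\ge-3$ in $B_n$.
\end{proof}

\begin{theorem}\label{T5.2}
Suppose that $\Act$ is a singleton and that $a$ is positive definite. Then $\lambda_*=\Lambda$ for every
$c\in\Cc^\infty_c(\Rd)$ if and only if Assumption~\ref{A3.1} holds.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{T5.1}\,(a). For necessity, Lemma~\ref{L5.2} allows us to assume that
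the diffusion explodes with positive probability from some point. Choose a nonnegative
$c\in\Cc^\infty_c(B_2)$ which is so large a constant on $B_1$ that $\lambda_1>0$. Then $\lambda_*$ is finite and
$\lambda_*>0=\nu$. By hypothesis and Theorem~\ref{T3.1}\,(a), $\lambda_c=\lambda_*$. So there are positive
functions $f_k\in\Cc^2(\Rd)$, each equal to $1$ outside a compact set, with
$\cG f_k\le(\lambda_*+\frac1k)f_k$.

We claim that $f_k\to\infty$ locally uniformly. By It\^o's formula and Fatou's lemma,
\[
f_k(x)\ge u_k(x)\df\Exp^x\Bigl[\E^{\int_0^\zeta(c-\lambda_*-1/k)}\,\Ind_{\{\zeta<\infty\}}\Bigr].
\]
The functions $u_k$ are locally bounded. By the strong Markov property and interior regularity,
they solve $\cG u_k=(\lambda_*+\frac1k)u_k$. They increase with $k$. If the claim fails, the Harnack
inequality and (E2) show that
$u(x)\df\Exp^x\bigl[\E^{\int_0^\zeta(c-\lambda_*)}\Ind_{\{\zeta<\infty\}}\bigr]$ is a finite solution of
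$\cG u=\lambda_*u$.

Write $\breve\tau=\breve\tau_2$. For $\abs x>2$, the strong Markov property gives
\[
u(x)=\Exp^x\bigl[\E^{-\lambda_*\breve\tau}u(X_{\breve\tau})\Ind_{\{\breve\tau<\infty\}}\bigr]+q(x),\qquad
q(x)\df\Exp^x\bigl[\E^{-\lambda_*\zeta}\Ind_{\{\zeta<\infty=\breve\tau\}}\bigr].
\]
On the other hand,
$\Psi_n(x)=\Exp^x\bigl[\E^{-\lambda_n\breve\tau}\Psi_n(X_{\breve\tau})\Ind_{\{\breve\tau<\tau_n\}}\bigr]$ for
$2<\abs x<n$. Since $\lambda_n>0$, dominated convergence shows that the function $\Phi$ of
Lemma~\ref{L5.1} satisfies
\[
\Phi(x)=\Exp^x\bigl[\E^{-\lambda_*\breve\tau}\Phi(X_{\breve\tau})\Ind_{\{\breve\tau<\infty\}}\bigr],\qquad\abs x>2 .
\]
Let $t\df\min_{\bar B_2}u/\Phi$. The last two displays give $u-t\Phi\ge q\ge0$ outside $\bar B_2$. Thus
$u-t\Phi$ is a nonnegative solution of a linear equation on $\Rd$ which vanishes at a point. It is
therefore identically zero, and $q\equiv0$. But an exploding path stays outside $\bar B_2$ from some
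rational time before $\zeta$ onwards. By the Markov property, $q\equiv0$ rules out explosion. This
contradiction proves the claim.

Now put $\chi_k\df1-\psi(f_k-1)$. These functions belong to $\Cc^2_c(\Rd)$ and take values in $[-7,1]$.
They equal $1$ on $\{f_k\ge2\}$, hence on any given ball for large $k$. Since $\psi$ is convex and
$c\ge0$,
\[
\Lg\chi_k\le3\bigl((2-f_k)^+\bigr)^2\,\Lg f_k\le24(\lambda_*+1).
\]
So Assumption~\ref{A3.1} holds with $s=1$.
\end{proof}

\section{Examples}

There is no control in any of the examples. The first explains why \eqref{E-main} concerns the
upper value. For the gap between upper and lower growth rates, compare \cite{MT}.

\begin{example}\label{Ex1}
Let $d=1$ and $X_t=x+t+W_t$. Put $\delta=10^{-3}$ and $T_k=100^k$, and choose a smooth $c$ with
$\abs c\le\delta$ and $c=(-1)^k\delta$ on $[T_k/8,2T_k]$. Let $T=T_k\ge16\abs x$. Outside an event of
probability at most $2\E^{-T/512}$ we have $\sup_{t\le T}\abs{W_t}\le T/16$. In that case
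$X_t\in[T/8,2T]$ for $t\in[T/4,T]$, so that $(-1)^k\int_0^Tc\ge\delta T/2$. For odd $k$ this gives
\[
\Exp^x\bigl[\E^{\int_0^Tc}\bigr]\le\E^{-\delta T/2}+2\E^{(\delta-1/512)T}\le3\E^{-\delta T/2}.
\]
The same bound holds for $-c$ and even $k$. Hence $J_*(c)$ and $J_*(-c)$ are at most $-\delta/2$,
whereas $J_*(0)=0$. So $J_*$ is not a convex function of the bounded reward $c$. It therefore cannot
be written as $\sup_\mu\bigl(\int c\,\D\mu-I(\mu)\bigr)$ with $I$ independent of $c$, nor as a limit of
such expressions, nor as a supremum of such limits.

Even values of $k$ also give $\bar J_*(c)\ge\delta/2$, and the choice $g(x)=-x$ gives
$\lambda_*\le\delta-\frac12$. Since $J_*(c)\ge-\delta$, we have $\Lambda=\lambda_*<J_*<\bar J_*$ in this example.
\end{example}

\begin{example}\label{Ex2}
Ellipticity cannot be removed from Theorem~\ref{T5.1}\,(a). Let $d=2$, $\sigma=0$, $c=0$, and
$b(x)=(\cos x_1,-\sin x_1)$. As $b$ is bounded, Assumption~\ref{A3.1} holds, and any $\mu\in\cM_\cA$
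annihilates $\langle b,\nabla f\rangle$ for all bounded smooth $f$ with bounded gradient. The choice
$f=\sin x_1$ shows that $\cos x_1=0$ $\mu$-a.e. The choice $f=\sin x_1\arctan x_2$ then gives
$\int(1+x_2^2)^{-1}\D\mu=0$. So $\cM_\cA$ is empty and $\Lambda=-\infty$.

For $0<r<\pi/2$, the trajectory from $(-r,0)$ reaches $(r,0)$ at time
$T_r=\int_{-r}^r\sec t\,\D t$, which tends to infinity as $r\nearrow\pi/2$. If $g\in\Cc^2(\RR^2)$ and
$\cQ g\le\lambda$, then $g(r,0)-g(-r,0)\le\lambda T_r$, which forces $\lambda\ge0$. Thus $\lambda_*=0>\Lambda$.
\end{example}

\begin{example}\label{Ex3}
Here is a non-degenerate diffusion for which the formula fails. Let $d=1$, $\sigma=1$, $c=0$, and
$b(x)=1+x^2$. The choice $g(x)=-x$ gives $\lambda_*\le-\frac12$. Define
\[
p(x)\df\int_0^\infty\exp\Bigl(-2\int_x^{x+t}b(y)\,\D y\Bigr)\D t .
\]
Since $\int_x^{x+t}b\ge t+t(x+t/2)^2$, the function $p$ is integrable. It satisfies $p'=2bp-1$, so
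$\frac12p''-(bp)'=0$. The normalization of $p(x)\,\D x\,\delta_0(\D w)$ therefore belongs to $\cM_0$, and
$\Lambda=0>\lambda_*$. This measure describes a process which explodes at $+\infty$ and returns from
$-\infty$, the behavior that Assumption~\ref{A3.1} excludes.
\end{example}

\end{document}
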